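\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\Tick}{\mathrm{Tick}}
\newcommand{\Stop}{\mathrm{Stop}}

\begin{document}

\title[The pp-constructability order of digraphs]
{The pp-constructability order of digraphs\\ is universal and is not a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Bodirsky and Starke about finite digraphs
ordered by primitive positive constructability.

First, this order has infinite ascending chains. In fact, it contains a
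reversed copy of the homomorphism order of digraphs, hence a copy of every
countable partial order. Second, it is not a lattice: we exhibit two
digraphs with no least upper bound.

Both results come from one family of Maltsev conditions, indexed by
digraphs, which we control by adapting a construction used by Lipparini in
the study of Day terms. We also give an encoding of finite structures by
digraphs which is monotone with respect to constructability.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{digraph} is a set with a binary relation, whose members are called
\emph{arcs}. We write $G\to H$ if there is a homomorphism, that is, an
arc-preserving map, from $G$ to $H$. The \emph{constraint satisfaction
problem} of a finite digraph $\mathbb A$ asks whether a given digraph has a
homomorphism to $\mathbb A$.

A formula is \emph{primitive positive} (\emph{pp}, for short) if it is built
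from atomic formulas by conjunction and existential quantification. Such
formulas allow one digraph to simulate another. For example, in the
undirected pentagon the formula ``there is a walk of length $3$ from $x$ to
$y$'' defines the complete graph on five vertices. In general, $\mathbb A$
\emph{pp-constructs} $\mathbb B$, in symbols $\mathbb A\le\mathbb B$, if
$\mathbb B$ is homomorphically equivalent to a digraph on some power $A^d$
whose arcs are pp-definable in $\mathbb A$. In this case the constraint
satisfaction problem of $\mathbb B$ reduces to that of $\mathbb A$.
Identifying finite digraphs which construct each other, we get a partial
order $\mathfrak P$. The triangle is at the bottom and the loop at the top.

The same order can be described by Maltsev conditions. By a theorem of Barto,
Opr\v sal and Pinsker \cite{BOP}, $\mathbb A\le\mathbb B$ exactly when every
system of identities of height one which can be satisfied by polymorphisms of
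$\mathbb A$ can be satisfied by polymorphisms of $\mathbb B$. All this makes
sense for arbitrary finite relational structures, and several classes of
structures have been classified from this point of view
\cite{BKa,BV,BVZ,FKRV,O}. The three highest layers of the general order are
described in \cite{MS}.

As far as digraphs are concerned, Bodirsky, Starke and Vucaj \cite{BSV}
settled the case of digraphs without sources and sinks. There the order is a
lattice and has no infinite ascending chain. Bodirsky and Starke \cite{BS}
determined the top of $\mathfrak P$, recalled that $\mathfrak P$ has infinite
antichains and infinite descending chains, and ended with three problems. The
first two are the following.
\begin{enumerate}[(1)]
\item Is $\mathfrak P$ a lattice?
\item Does $\mathfrak P$ contain infinite ascending chains?
\end{enumerate}
We know of no previous solution to either of them. The next theorem answers
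(2) in the strongest possible form, since $\mathfrak P$ is countable.

\begin{theorem}\label{univ}
To every finite loopless digraph $G$ one can associate a finite digraph
$\mathbb U(G)$ in such a way that
\[
\mathbb U(H)\le \mathbb U(G)\quad\text{if and only if}\quad G\to H .
\]
Consequently, every countable partial order embeds into $\mathfrak P$. If
$C_n$ is the directed cycle of length $n$, then
$\mathbb U(C_2)<\mathbb U(C_4)<\mathbb U(C_8)<\cdots$.
\end{theorem}

The answer to (1) is negative.

\begin{theorem}\label{nolat}
There are two finite digraphs which have no least upper bound in
$\mathfrak P$.
\end{theorem}

\subsection*{Switches and outer arguments}
Our starting point is the method by which Lipparini \cite[Section 3]{L} proved
that Day's bound on the number of terms for congruence modularity is sharp.
He multiplies a given algebra by some reducts of lattices, and passes to a
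subalgebra in which the new coordinates act as switches: the old coordinate
is constrained only when suitable switches are on. This preserves the failure
of a Maltsev condition. On the other hand, the inner operations act on the
switches as $t(x,y,z)=xz$. They look only at their outer arguments, and for
this reason the subalgebra is closed and the desired identities survive.

We use this idea twice. In Section \ref{mainc} we start from the identities
\begin{equation}\label{mid}
t(x,x,z)\approx b(x,z)\approx t(z,x,x),
\end{equation}
which are satisfied by the middle operation of the variety $\mathcal V_4^c$
from \cite[Section 9]{L}. That operation is $xz$ on one two-element algebra
and majority on another. We split the middle argument of $t$ into many
arguments, arranged according to a digraph $G$, and get a condition
$\Sigma_G$. A structure with a two-valued switch then decides for which $G$
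the condition holds. In Section \ref{digr} we add further switches in order
to turn this structure into a digraph. The conditions $\Sigma_G$ survive
because their variables $x$ and $z$ always occupy the two outer places.

\subsection*{Hints to the proofs, and other sources}
Given a periodic, possibly infinite, digraph $\Gamma$, we build a finite
structure $\mathbb S(\Gamma)$, a kind of automaton which scans $\Gamma$.
Up to a few spare vertices, it satisfies $\Sigma_G$ exactly when
$G\not\to\Gamma$. This leads to Theorem \ref{univ}. For Theorem \ref{nolat}
we take two periodic digraphs, one of which records the columns of a square
grid, and the other its rows. A least upper bound would have to scan rows and
columns simultaneously, and we show that a finite structure cannot do so. The
phenomenon is analogous to the fact that context-free languages are not
closed under intersection.

Conditions of height one indexed by graphs, of a different form, appear in
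\cite{BMOOPW}. Our encoding by digraphs is a modification of the one by
Bul\'\i n, Deli\'c, Jackson and Niven \cite{BDJN}, which in turn refines
\cite{FV}. The zigzags, and the use of minima on them, are taken from
\cite{BDJN}. What we need in addition is monotonicity, which we obtain by
adjoining two directed paths. Lemma \ref{shift} uses a shift of coordinates
like the one by which an arc constructs all directed paths in \cite{BS}.
Deriving identities from a treelike form of pp-definitions is an idea
familiar from Barto's work on finitely related algebras \cite{Ba}.

\subsection*{Plan of the paper}
Section \ref{prel} collects the results we quote. Section \ref{mainc}
introduces $\Sigma_G$ and $\mathbb S(\Gamma)$, and Section \ref{digr} the
encoding. Theorems \ref{univ} and \ref{nolat} are proved in Sections
\ref{secuniv} and \ref{seclat}, which are independent of each other.
Section \ref{fur} contains some remarks and problems.

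\section{A review of pp-constructions}\label{prel}

Unless otherwise stated, a \emph{structure} has finitely many sorts, each
finite and nonempty, and finitely many relations. Digraphs have at least one
vertex, except possibly when they are obtained by deleting vertices.

An $n$-ary \emph{polymorphism} consists of an $n$-ary operation on each sort,
these operations jointly preserving all relations. A \emph{minor} of an
operation is obtained by permuting, identifying or adding variables. A
\emph{minor identity} equates two expressions, each consisting of one
operation symbol applied to variables. A structure \emph{satisfies} a set of
minor identities if the symbols can be interpreted by polymorphisms so that
all the identities hold.

\begin{theorem}\label{bop}\cite{BOP}
Let $\mathbb A$ and $\mathbb B$ be one-sorted structures. Then $\mathbb B$ is
homomorphically equivalent to a structure on some $A^d$ with relations
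pp-definable in $\mathbb A$ if and only if there is a map from the
polymorphisms of $\mathbb A$ to those of $\mathbb B$ which preserves arities
and minors. Moreover, there are such maps in both directions between a
structure and its core expanded by all singleton unary relations.
\end{theorem}

For arbitrary structures we write $\mathbb A\le \mathbb B$ if such a map
exists. In this case $\mathbb B$ satisfies every set of minor identities,
finite or not, which $\mathbb A$ satisfies.

\begin{remark}\label{facts}
We shall use the following standard facts.

(a) Every structure has the same polymorphisms as a structure $(A;R)$ with
one sort and one nonempty relation, whose first projection is the whole of
$A$. Take for $A$ the product of the sorts, pull the relations back to $A$,
and add the kernels of the projections. Then let $R$ be the Cartesian product
of $A$ and of all the nonempty relations.

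(b) We have $\mathbb A\le\mathbb B$ whenever $\mathbb B$ is homomorphically
equivalent to a structure whose sorts are pp-definable sets of tuples of
$\mathbb A$ and whose relations are pp-definable in $\mathbb A$.

(c) Let $(\mathbb B,\mathbb B')$ consist of $\mathbb B$ and $\mathbb B'$ side
by side, with disjoint sorts and signatures. If $\mathbb A\le\mathbb B$ and
$\mathbb A\le\mathbb B'$, then $\mathbb A\le(\mathbb B,\mathbb B')$.

(d) Let $\mathbb P_\ell$ be the directed path $0\to1\to\dots\to\ell$. Every
finite loopless digraph with an arc constructs every $\mathbb P_\ell$
\cite{BS}.
\end{remark}

A \emph{weak near-unanimity} operation is an idempotent operation $w$ such that
the value $w(x,\dots,x,z,x,\dots,x)$ does not depend on the position of $z$.
The next result combines the bounded width theorem of Barto and Kozik
\cite{BK}, in the form provided by \cite{MM}, with the duality of Feder and
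Vardi \cite{FV}. The treewidth of a structure is that of the graph in which
two elements are adjacent when they occur together in a tuple of some relation.

\begin{theorem}\label{bw}\cite{BK,FV,MM}
Suppose that the one-sorted structure $\mathbb C$ has weak near-unanimity
polymorphisms of all arities $\ge3$. Then there is a number $\kappa$ with the
following property. Whenever $\mathbb I$ is finite and
$\mathbb I\not\to\mathbb C$, there is a finite $\mathbb J$ of treewidth at
most $\kappa$ such that $\mathbb J\to\mathbb I$ and
$\mathbb J\not\to\mathbb C$.
\end{theorem}

\section{The main constructions}\label{mainc}

\subsection*{Splitting the middle argument}
Fix a binary operation symbol $b$.

\begin{definition}\label{sigma}
Let $G$ be a finite loopless digraph. The symbol $f_G$ has a first place, a
last place and, in between, one place for each vertex and one for each arc of
$G$. For a vertex $v$, let $\tau_v$ be the tuple of variables which has
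\begin{itemize}
\item $x$ at the first place, at all vertices other than $v$, and at all arcs
leaving $v$;
\item $z$ at the last place and at all arcs entering $v$;
\item pairwise distinct new variables at the remaining places.
\end{itemize}
The condition $\Sigma_G$ consists of the identities
\begin{equation}\tag{$\Sigma_G$}
f_G(\tau_v)\approx b(x,z)\quad(v\in G),\qquad
f_G(z,x,\dots,x)\approx b(x,z).
\end{equation}
For $n\ge3$ we also consider, for all $n$ positions of $z$, the identities
\begin{equation}\tag{$\mathrm W_n$}
w_n(x,\dots,x,z,x,\dots,x)\approx b(x,z).
\end{equation}
\end{definition}

\begin{definition}\label{anch}
A set of identities is \emph{anchored} if each of them has the form
$g(\tau)\approx b(x,z)$, with $g\ne b$ and $\tau$ a tuple of variables, and
each symbol $g$ has distinguished places, its \emph{anchors}, such that in
every identity for $g$ the set of variables at the anchors is exactly
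$\{x,z\}$.
\end{definition}

All the identities in Definition \ref{sigma}, taken together, are anchored.
The anchors of $f_G$ are the first and the last place, and every place of
$w_n$ is an anchor.

\begin{construction}\label{conT}
Let $\mathbf 3=\{-,0,+\}$ and $\mathbf 2=\{-,+\}$. The \emph{basic relations}
on $\mathbf 3$ are
\[
\mathbf 2,\qquad \{(+,-),(-,+)\},\qquad
N=\mathbf 3^2\setminus\{(+,-)\}.
\]
Thus $N$ induces on $\mathbf 2$ the order in which ${-}<{+}$.

For a finite loopless digraph $G$, let $R_G$ be the set of all tuples
$((a_v)_{v\in G},a')$, with $a_v\in\mathbf 3$ and $a'\in\mathbf 2$, such that
\begin{enumerate}[(R1)]
\item if $a_v=+$ and $a_{v'}=-$, then $(v,v')$ is an arc of $G$;
\item if $a_v=+$ for all $v$, then $a'=+$.
\end{enumerate}
Let $\mathbb T(G)$ be the set $\mathbf 3$ with the basic relations and $R_G$.
\end{construction}

\begin{lemma}\label{fail}
$\mathbb T(G)$ does not satisfy $\Sigma_G$.
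\end{lemma}

\begin{proof}
Suppose that $f_G$ and $b$ satisfy $\Sigma_G$. On $\mathbf 2$ they are
monotone and commute with the change of sign. Since $\tau_v$ begins with $x$,
monotonicity gives
\[
b(-,+)=f_G(+,-,\dots,-)\le b(+,-).
\]
As the two values of $b$ are opposite, $b(+,-)=+$ and $b(-,+)=-$.

Form a matrix as follows. For each $v$ take the row obtained from $\tau_v$ by
putting $x=+$, $z=-$ and all other variables equal to $0$. Add the final row
$(+,-,\dots,-)$. The first and last columns are constant. Apart from its final
entry, the column of a vertex has one $0$ and otherwise $+$, while the column
of an arc has $+$ at the tail, $-$ at the head and otherwise $0$. So all
columns belong to $R_G$. But $f_G$ sends the final row to $-$ and all other
rows to $+$, against (R2).
\end{proof}

\subsection*{Scanning a periodic digraph}
A \emph{periodic digraph} $\Gamma$ is given by a finite nonempty set $F$ and
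two relations $E_0,E_1\subseteq F^2$. Its vertex set is $\mathbb Z\times F$,
and its arcs are $(i,c)\to(i+d,c')$ for $d\in\{0,1\}$ and $(c,c')\in E_d$. We
call $i$ the \emph{time} of the vertex $(i,c)$.

\begin{construction}\label{conS}
Let $\Gamma$ be periodic. The \emph{window} is the set
$W=(\{-1,0\}\times F)\cup\{*\}$, where $*$ stands for the distant past. It
carries the arcs induced by $\Gamma$, and $*$ lies on no arc. The elements
$(0,c)$ are called \emph{current}. Define $\sigma\colon W\to W$ by
\[
\sigma(0,c)=(-1,c),\qquad \sigma(-1,c)=\sigma(*)=* .
\]
A \emph{state} is a triple $q=(P,M,u)$, with $P,M\subseteq W$ and
$u\in\{0,1\}$, such that
\begin{equation}\label{state}
\text{if $\nu\in P$, $\nu'\in M$ and one of them is current, then
$(\nu,\nu')$ is an arc.}
\end{equation}
The sets $P$ and $M$ record where plus and minus signs have been met, and $u$
is the switch.

The structure $\mathbb S(\Gamma)$ has two sorts, $\mathbf 3$ and the set of
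states. It has the basic relations and the following ones, where
$a\in\mathbf 3$, $c\in F$, $q=(P,M,u)$ and $q'=(P',M',u')$.
\begin{align*}
\Start(a,q):\quad & \text{if $a=+$, then $*\in P$ and $u=1$;
  if $a=-$, then $*\in M$.}\\
\Read_c(q,a,q'):\quad & \text{$P'=P$ and $M'=M$;
  if $a=+$, then $(0,c)\in P$ and $u\le u'$;}\\
 & \text{if $a=-$, then $(0,c)\in M$.}\\
\Tick(q,q'):\quad & \sigma P\subseteq P',\quad \sigma M\subseteq M',\quad
  u\le u'.\\
\Stop(q,a):\quad & \text{$a\in\mathbf 2$; if $u=1$, then $a=+$.}
\end{align*}
\end{construction}

\begin{lemma}\label{define}
If $G$ is a finite loopless digraph with an isolated vertex and
$G\to\Gamma$, then $\mathbb S(\Gamma)\le\mathbb T(G)$.
\end{lemma}

\begin{proof}
We show that $R_G$ is pp-definable. Let $v_0$ be isolated, let
$\varphi\colon G\to\Gamma$ be a homomorphism, and choose a finite interval of
times containing those of all the vertices $\varphi(v)$.

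Consider a chain of atomic formulas in which consecutive members share an
existentially quantified state. The chain begins with
$\Start(a_{v_0},\cdot)$. Then, for each time $i$ of the interval, in
increasing order, it has a formula $\Read_c(\cdot,a_v,\cdot)$ for each
$v\ne v_0$ with $\varphi(v)=(i,c)$, followed by $\Tick$. It ends with
$\Stop(\cdot,a')$. Add the conjuncts $N(a_v,a_{v'})$ for all pairs $(v,v')$
which are not arcs.

A tuple satisfying this formula satisfies (R1) because of the last conjuncts.
If all the $a_v$ are $+$, then $u=1$ throughout the chain, so (R2) holds, too.

Conversely, take a tuple in $R_G$. In all the states at time $i$, let $P$
consist of the elements $\sigma^{i-i'}(0,c)$ such that $i'\le i$ and
$(i',c)=\varphi(v)$ for some $v\neq v_0$ with $a_v=+$, together with $*$ if
$a_{v_0}=+$. Define $M$ in the same way from the minus signs. Let $u=1$
exactly as long as all the symbols met in the chain are $+$. All the
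conjuncts then hold, provided \eqref{state} does. If $a_{v_0}\ne0$, then by
(R1) the opposite sign does not occur, so $P$ or $M$ is empty. If
$a_{v_0}=0$, then $\nu\in P$ and $\nu'\in M$ come from the ends of an arc of
$G$, whose images are at most one time unit apart. So if one of $\nu,\nu'$ is
current, then the other is not $*$, and $(\nu,\nu')$ is an arc.
\end{proof}

\subsection*{The operations}
Let $\Theta(\Gamma)$ consist of the identities $\mathrm W_n$, for all $n\ge3$,
and of the identities $\Sigma_G$, for all finite loopless $G$ such that
\begin{equation}\label{robust}
G-v\not\to\Gamma\quad\text{for every vertex $v$ of $G$.}
\end{equation}
Here $G-v$ is obtained by deleting $v$, so that \eqref{robust} forces $G$ to
have at least two vertices. We stress that the symbol $b$ is the same in all
these identities.

\begin{theorem}\label{ops}
$\mathbb S(\Gamma)$ satisfies $\Theta(\Gamma)$.
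\end{theorem}

\begin{proof}
On $\mathbf 3$ let $b(x,z)=x$ if $z\ne0$, and $b(x,0)=0$. On states let
$b(q,q')$ have the same sets $P$ and $M$ as $q$, and have $u=1$ exactly when
\begin{equation}\label{bdef}
\Start(+,q)\quad\text{and}\quad\Start(\varepsilon,q')
\text{ for some }\varepsilon\in\mathbf 2 .
\end{equation}
Let $g$ be either $w_n$, or $f_G$ for some $G$ satisfying \eqref{robust}. We
shall define a polymorphism $g$ satisfying the required identities. It will
follow that $b$, being a minor of $w_3$, is a polymorphism as well.

Call a set of places of $g$ \emph{large} if it contains the first place and at
least one other, or if it contains all places but the first. A superset of a
large set is large, and exactly one of two complementary sets is large. Hence
any two large sets meet. In each identity for $g$, the places occupied by $x$
form a large set.

\smallskip
\emph{The operation on $\mathbf 3$.} Arguments of $g$ in this sort will be
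called \emph{rows}. For $\varepsilon\in\mathbf 2$, put $g(r)=\varepsilon$ in
the following cases.
\begin{enumerate}[(A)]
\item The row $r$ has no zero entry, and $\{j: r_j=\varepsilon\}$ is large.
\item $g=f_G$, and $r$ is an instance of some $\tau_v$ with $x=\varepsilon$
and $z\in\mathbf 2$.
\end{enumerate}
Otherwise put $g(r)=0$. In both cases $\{j:r_j=\varepsilon\}$ is large.
Therefore $g$ is well defined and preserves the basic relations. Notice that
$g(r)=0$ whenever $r$ has a zero at an anchor. Together with (A) and (B),
this gives the identities on $\mathbf 3$.

\smallskip
\emph{The operation on states.} Let $\bar q=(q_j)_j$, where
$q_j=(P_j,M_j,u_j)$. We define $g(\bar q)=(P,M,u)$. Put $\nu\in P$ if
$\{j:\nu\in P_j\}$ is large, and similarly for $M$. Since large sets meet,
\eqref{state} holds.

Call $\bar q$ \emph{live} if it can be reached as follows. Begin with a row
$r^0$ such that $g(r^0)=+$, and with a tuple of states related to $r^0$ by
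$\Start$ at every place. Then perform finitely many steps. A step either
applies $\Tick$ at every place, or applies one and the same $\Read_c$ at every
place, reading a row $r$ with $g(r)=+$. Put $u=1$ exactly when $\bar q$ is
live.

\smallskip
\emph{Claim. If $\bar q$ is live, then $\{j:\Start(+,q_j)\}$ is large, and for
every anchor $j$ there is $\varepsilon\in\mathbf 2$ with
$\Start(\varepsilon,q_j)$.}

Let $r^1,\dots,r^s$ be the rows read after $r^0$. If $r^0_j=+$, then
$*\in P_j$ at every stage. By \eqref{state}, $M_j$ never has a current element,
so $r^t_j\ne-$ for all $t$. The same holds with the signs exchanged. Thus no
$r^t$ \emph{conflicts} with $r^0$, in the sense of having the opposite sign at
some place. In particular, all the rows agree at the anchors, where they are
nonzero.

At the end we have $\Start(-,q_j)$ if $r^0_j=-$, and $\Start(+,q_j)$ if $j$
belongs to
\[
J=\{j: r^t_j=+\text{ for all }t=0,\dots,s\}.
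\]
This proves the assertion about anchors. It remains to see that $J$ is large.

Call a row \emph{special} if it falls under (B) with $\varepsilon=+$. Those
rows $r^t$ which are not special have no zero entry. Moreover, a row without
zeros which does not conflict with a special row is itself special. So there
are only two possibilities. In the first, no $r^t$ is special. Then all of
them are equal to $r^0$, and $J$ is large by (A).

In the second, each $r^t$ is an instance of some $\tau_{v_t}$ with $x=+$, and
the value of $z$ is the same for all $t$. The first place is then in $J$, and
we need one more. If $z=+$, take the last place. If some vertex $v$ is not
among $v_0,\dots,v_s$, take the place $v$. Suppose that neither happens. For
$t\geq1$ let $\nu_t=(i,c)$, where $r^t$ is read by $\Read_c$ after $i$ ticks.
If $t,t'\ge1$, $r^t_j=+$ and $r^{t'}_j=-$, then \eqref{state}, applied at
place $j$ at the later of the two readings, shows that $(\nu_t,\nu_{t'})$ is
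an arc of $\Gamma$. For each $v\ne v_0$ choose $t(v)\ge1$ with $v_{t(v)}=v$.
If $(v,v')$ is an arc of $G-v_0$, then at the place of this arc $r^{t(v)}$ has
$+$ and $r^{t(v')}$ has $-$. Hence $v\mapsto\nu_{t(v)}$ is a homomorphism from
$G-v_0$ to $\Gamma$, contrary to \eqref{robust}. The Claim is proved.

\smallskip
\emph{Preservation.} In $\Start$, $\Read_c$ and $\Tick$, the clauses about $P$
and $M$ are preserved because supersets of large sets are large, and
$g(r)=\varepsilon$ implies that $\{j:r_j=\varepsilon\}$ is large. The clauses
about $u$ are preserved by the definition of a live tuple. If $\bar q$ is
live, then $\{j:u_j=1\}$ is large by the Claim, so $\Stop$ is preserved by (A).

\smallskip
\emph{The identities on states.} Let $g(\tau)\approx b(x,z)$ be one of the
identities, and let $\bar q$ be an instance of $\tau$ with $x=q$ and $z=q'$.
Since the places of $x$ form a large set, $g(\bar q)$ has the same $P$ and $M$
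as $q$. Suppose that $\bar q$ is live. The large set in the Claim contains a
place of $x$, and $z$ occurs at an anchor, so \eqref{bdef} holds. Conversely,
assume \eqref{bdef}, and let $r^0$ be the instance of $\tau$ with $x=+$,
$z=\varepsilon$ and all other variables equal to $0$. Then
$g(r^0)=b(+,\varepsilon)=+$, and $\Start(r^0_j,q_j)$ holds for every $j$. So
$\bar q$ is live.
\end{proof}

\section{A monotone encoding by digraphs}\label{digr}

\begin{theorem}\label{enc}
To every structure $\mathbb A$ one can associate a finite digraph
$\mathbb D(\mathbb A)$ in such a way that the following hold.
\begin{enumerate}[(i)]
\item $\mathbb D(\mathbb A)\le\mathbb A$.
\item If $\mathbb A\le\mathbb B$, then
$\mathbb D(\mathbb A)\le\mathbb D(\mathbb B)$.
\item Every anchored set of identities satisfied by $\mathbb A$ is satisfied
by $\mathbb D(\mathbb A)$.
\end{enumerate}
\end{theorem}

\begin{construction}\label{conD}
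Present $\mathbb A$ as $(A;R)$, with $R\subseteq A^k$ as in Remark
\ref{facts}(a). Take two new elements $\alpha$ and $\omega$, write $\alpha^k$
and $\omega^k$ for the constant tuples, and set
\begin{gather*}
A^*=A\cup\{\alpha,\omega\},\qquad R^*=R\cup\{\alpha^k,\omega^k\},\qquad
X=(A\times R)\cup\{(\alpha,\alpha^k),(\omega,\omega^k)\},\\
U_i=\{(a,r)\in X: a=r_i\},\qquad
Y_i=(X\times\{1\})\cup((X\setminus U_i)\times\{0\})\qquad(1\le i\le k).
\end{gather*}
We say that $(x,s)\in Y_i$ \emph{lies over} $x$ and has \emph{switch} $s$.

The vertices of $\mathbb D(\mathbb A)$ are arranged in levels
$L_0,\dots,L_\ell$, where $\ell=3k+4$. In order, the levels are disjoint
copies of
\[
A\cup\{\alpha\},\ A^*,\ X,\ Y_1,\ Y_1,\ X,\ Y_2,\ Y_2,\ X,\ \dots,\
Y_k,\ Y_k,\ X,\ R^*,\ R\cup\{\omega^k\}.
\]
Each arc goes from a level to the next. At the beginning the arcs are
$a\to a$ and $a\to(a,r)$. At the end they are $(a,r)\to r$ and $r\to r$. In
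the block $X,Y_i,Y_i,X$ they are
\[
x\to(x,1),\qquad (x,s)\to(x,s')\ \text{ if $x\in U_i$ or $ss'=0$},\qquad
(x,1)\to x .
\]
Thus in this block the two copies of $x$ are joined by a directed path
$\to\to\to$ if $x\in U_i$, and by a \emph{zigzag}
$\to\to\leftarrow\to\to$ otherwise.

The vertices arising from $\alpha$ form a directed path
$\alpha_0\to\dots\to\alpha_{\ell-1}$, and those arising from $\omega$ a
directed path $\omega_1\to\dots\to\omega_\ell$, where the index is the level.
Both paths are connected components. All other vertices are called
\emph{proper}.

Let $\mathbb L(\mathbb A)$ be the structure with sorts $L_0,\dots,L_\ell$ and
with one binary relation for each two consecutive levels, consisting of the
arcs between them. The definitions make sense for every nonempty $R$, whatever
its first projection.
\end{construction}

The purpose of the two extra paths is to make the sorts harmless.

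\begin{lemma}\label{shift}
$\mathbb D(\mathbb A)\le\mathbb L(\mathbb A)$ and
$(\mathbb L(\mathbb A),\mathbb P_\ell)\le\mathbb D(\mathbb A)$.
\end{lemma}

\begin{proof}
Take $\ell+1$ sorts, each equal to the whole of $\mathbb D(\mathbb A)$, with
the arc relation between consecutive sorts. A vertex of level $i$, considered
in sort $h$, has \emph{offset} $i-h$. The relations preserve offsets, and the
part of offset $0$ is $\mathbb L(\mathbb A)$. Elements of positive offset do
not occur in sort $\ell$; send those in sort $h$ to $\alpha_h$. Elements of
negative offset do not occur in sort $0$; send those in sort $h$ to
$\omega_h$. This is a retraction onto $\mathbb L(\mathbb A)$, and the first
inequality follows from Remark \ref{facts}(b).

For the second, consider the digraph on
$\{0,\dots,\ell\}\times L_0\times\dots\times L_\ell$ with an arc from
$(i,x_0,\dots,x_\ell)$ to $(i',x'_0,\dots,x'_\ell)$ when $i'=i+1$ and
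$x_h\to x'_{h+1}$ for all $h<\ell$. It is pp-definable in
$(\mathbb L(\mathbb A),\mathbb P_\ell)$. It maps to $\mathbb D(\mathbb A)$ by
$(i,x_0,\dots,x_\ell)\mapsto x_i$. A homomorphism in the other direction sends
$v\in L_i$ to
\[
(i,\alpha_0,\dots,\alpha_{i-1},v,\omega_{i+1},\dots,\omega_\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{mono}
$\mathbb L(\mathbb A)\le\mathbb A$. If $\mathbb A\le\mathbb B$, then
$\mathbb L(\mathbb A)\le\mathbb L(\mathbb B)$.
\end{lemma}

\begin{proof}
We first list some relations which are pp-definable in $\mathbb L(\mathbb A)$.
Zigzags define the identity maps between the copies of $X$, which may
therefore be identified. Directed paths define the sets $U_i$. The arcs give
the projections of $X$ to $A^*$ and to $R^*$. Using $U_i$ we get the
coordinate maps $r\mapsto r_i$, hence $R^*$ as a $k$-ary relation on $A^*$.
Since the first projection of $R$ is $A$, we also get
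\[
{\sim}=\{(a,r_1):(a,r)\in X\}=A^2\cup\{(\alpha,\alpha),(\omega,\omega)\}.
\]
The two extreme levels give the subsets $A\cup\{\alpha\}$ and
$A\cup\{\omega\}$ of $A^*$. Finally, for either copy of $Y_1$, the relation of
lying over is defined by an oriented path with three arcs. In particular,
$A$ and $R=R^*\cap A^k$ are definable, and $\mathbb L(\mathbb A)\le\mathbb A$.

Now suppose that $\mathbb A\le\mathbb B$. A homomorphism between two
structures with one relation induces a homomorphism between the corresponding
structures $\mathbb L$: apply it to all coordinates, fix $\alpha$ and
$\omega$, and keep each switch, unless the new base point is in $U_i$, in
which case set it to $1$. So by Theorem \ref{bop} we may assume that
$\mathbb B=(A^d;S)$, with $S$ pp-definable in $\mathbb A$.

Identify $B^*$ with the set of $d$-tuples of $\sim$-related elements of $A^*$.
To define $S^*$, take a pp-definition of $S$, replace $R$ by $R^*$, and require
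all its variables, free or bound, to be $\sim$-related. Using $\sim$,
$A\cup\{\alpha\}$ and $A\cup\{\omega\}$, we can then define all the levels of
$\mathbb L(\mathbb B)$ which carry no switches, and the arcs among them.

It remains to simulate the $i$th block of $\mathbb L(\mathbb B)$. Let
$x=(p,t)$ be a point of the set $X$ associated with $\mathbb B$, so that
$p=(p_1,\dots,p_d)$ and the $i$th entry $t_i=(t_{i1},\dots,t_{id})$ of $t$
belong to $B^*$. As vertices over $x$, on the lower and on the upper of the two
middle levels, take all tuples $(x,y_1,\dots,y_d)$ such that $y_j$ belongs to
the lower, respectively upper, copy of $Y_1$ in $\mathbb L(\mathbb A)$ and
lies over a pair $(a,r)$ with $a=p_j$ and $r_1=t_{ij}$. Such pairs exist,
since $p_j\sim t_{ij}$. Put
\begin{itemize}
\item $x\to(x,\bar y)$ if every $y_j$ has an incoming arc;
\item $(x,\bar y)\to(x,\bar y')$ if $y_j\to y'_j$ for every $j$;
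\item $(x,\bar y')\to x$ if every $y'_j$ has an outgoing arc.
\end{itemize}
All this is pp-definable. If $p=t_i$, then all the pairs $(a,r)$ above are in
$U_1$, and the part over $x$ consists of one or more directed paths
$\to\to\to$ between the two copies of $x$. If $p_j\ne t_{ij}$ for some $j$,
then the switch of $y_j$ defines a homomorphism from the part over $x$ to the
zigzag. The zigzag in turn maps into this part: fix a pair $(a,r)$ for each
coordinate, and use the natural map from the zigzag onto the path lying over
that pair. These maps fix the two copies of $x$. Hence the structure we have
defined is homomorphically equivalent to $\mathbb L(\mathbb B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enc}]
Clause (i) follows from Lemmas \ref{shift} and \ref{mono}. If
$\mathbb A\le\mathbb B$, then $\mathbb D(\mathbb A)$ constructs
$\mathbb L(\mathbb B)$ by the same lemmas, and it constructs every directed
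path by Remark \ref{facts}(d). So (ii) follows from Remark \ref{facts}(c) and
Lemma \ref{shift}.

By Lemma \ref{shift}, in order to prove (iii) it is enough to satisfy the
identities in $\mathbb P_\ell$ and in $\mathbb L(\mathbb A)$. Regard both
places of $b$ as anchors. On $\mathbb P_\ell$ let each operation return the
least of its arguments at the anchors.

Now let $g$, possibly $b$, be one of the given polymorphisms of $\mathbb A$.
We define $g$ on a tuple of vertices of level $h$. If $\alpha_h$ occurs at an
anchor, the value is $\alpha_h$. If not, and $\omega_h$ occurs at an anchor,
the value is $\omega_h$. Otherwise, first replace every argument which is not
proper by the argument at the first anchor. Then apply the original $g$ to all
coordinates in $A$. On a copy of $Y_i$ this gives a base point $x$, and the
switch is defined to be
\begin{enumerate}[(a)]
\item $1$, if $x\in U_i$;
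\item the least switch at the anchors, if $x\notin U_i$ and some argument at
an anchor lies over a point outside $U_i$;
\item the least switch of all the arguments, in the remaining case.
\end{enumerate}

Two tuples joined by arcs at all places have their non-proper arguments at the
same places and on the same paths. So in checking that arcs are preserved we
may suppose that all arguments are proper. Only the switches need attention.
If they are all $1$, so is the resulting switch. This takes care of the arcs
entering and leaving the two copies of $Y_i$. Consider the arcs between these
copies. The two tuples lie over the same points, and there is nothing to check
in case (a). In cases (b) and (c) the same set of places is consulted for both
tuples, and one of these places lies over a point outside $U_i$. In case (c)
this is because $g$ preserves $U_i\cap(A\times R)$. At that place one of the
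two switches is $0$, hence so is one of the two resulting switches.

Finally, consider an identity $g(\tau)\approx b(x,z)$. If the value of $x$ or
of $z$ is not proper, the two sides agree by the condition on anchors.
Otherwise the replacement produces another instance of $\tau$ with the same
values of $x$ and $z$, so the two sides agree apart from the switches. If the
common base point is in $U_i$, both switches are $1$. If not, then $x$ or $z$
lies over a point outside $U_i$, because $b$ preserves $U_i\cap(A\times R)$.
Then (b) applies to both sides and gives the same switch.
\end{proof}

\section{The order of digraphs is universal}\label{secuniv}

A finite digraph $H$ determines a periodic digraph, in which $F$ is the vertex
set of $H$, $E_0$ is its set of arcs and $E_1$ is empty. This is a disjoint
union of copies of $H$. We write $\mathbb S(H)$ and $\Theta(H)$ for the
corresponding structure and identities, and set
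\[
\mathbb U(H)=\mathbb D(\mathbb S(H)).
\]

\begin{lemma}\label{hom}
If $G\to H$, then $\mathbb S(H)\le\mathbb S(G)$.
\end{lemma}

\begin{proof}
A homomorphism $\varphi\colon G\to H$ induces a map between the windows, which
fixes $*$, preserves times and arcs, and commutes with $\sigma$.

We define a structure in $\mathbb S(H)$. Its first sort is $\mathbf 3$, with
the basic relations. Its second sort consists of the triples $(q,P,M)$, where
$q$ is a state for $H$ and $P,M$ are subsets of the window of $G$ satisfying
\eqref{state}. Subsets are coded by tuples over $\mathbf 2$, with $+$ for
membership. Each of $\Start$, $\Read_c$, $\Tick$, $\Stop$ is defined as a
conjunction. One conjunct is the corresponding relation of $\mathbb S(H)$,
applied to the components $q$, with $\Read_{\varphi(c)}$ in place of
$\Read_c$. The others are the clauses about $P$ and $M$ in the definition of
the relation of $\mathbb S(G)$.

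These clauses, as well as \eqref{state}, are pp-definable from the basic
relations. Indeed, the order and the change of sign on $\mathbf 2$ give all
implications and incompatibilities between two coordinates. Moreover, for
$a\in\mathbf 3$ and $p\in\mathbf 2$, the clause ``if $a=+$, then $p=+$'' is
$N(a,p)$, and ``if $a=-$, then $p=+$'' is $N(-p,a)$.

Sending $(q,P,M)$ to $(P,M,u)$, where $u$ is the switch of $q$, gives a
homomorphism to $\mathbb S(G)$. Sending $(P,M,u)$ to
$((\varphi P,\varphi M,u),P,M)$ gives one in the opposite direction. Both are
taken to be the identity on $\mathbf 3$.
\end{proof}

Let $G^\sharp$ be the disjoint union of three copies of $G$ and one isolated
vertex.

\begin{proof}[Proof of Theorem \ref{univ}]
If $G\to H$, then $\mathbb U(H)\le\mathbb U(G)$ by Lemma \ref{hom} and Theorem
\ref{enc}(ii).

Suppose that $G\not\to H$. Whatever vertex we delete from $G^\sharp$, a copy
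of $G$ remains. So $\Sigma_{G^\sharp}$ is part of $\Theta(H)$, and
$\mathbb U(H)$ satisfies it by Theorems \ref{ops} and \ref{enc}(iii). On the
other hand, $\mathbb U(G)\le\mathbb S(G)\le\mathbb T(G^\sharp)$ by Theorem
\ref{enc}(i) and Lemma \ref{define}. By Lemma \ref{fail}, $\mathbb U(G)$ does
not satisfy $\Sigma_{G^\sharp}$. Hence $\mathbb U(H)\not\le\mathbb U(G)$.

Every countable partial order embeds into the homomorphism order of finite
loopless digraphs; see \cite{HN}, and \cite{PT} for the original result of
Hedrl\'\i n. Applying this to the dual of a given countable order, we embed
the latter into $\mathfrak P$. Finally, $C_{2n}\to C_n$ and
$C_n\not\to C_{2n}$.
\end{proof}

\section{The order of digraphs is not a lattice}\label{seclat}

\subsection*{Rows and columns}
Let $F=\{1,2,3,4\}$, and write $cc'$ for the pair $(c,c')$. Consider the
periodic digraphs
\begin{align*}
\Gamma_1:&\quad E_0=\{12,23,34,24\},\quad E_1=\{13\},\\
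\Gamma_2:&\quad E_0=\{12,23,34,13\},\quad E_1=\{24\}.
\end{align*}
The \emph{grid} $G_n$ has vertices $(i,j,c)$, where $1\le i,j\le n$ and
$c\in F$, and the arcs
\[
(i,j,c)\to(i,j,c+1),\qquad (i,j,1)\to(i+1,j,3),\qquad (i,j,2)\to(i,j+1,4),
\]
whenever both ends are vertices. All its indegrees and outdegrees are at most
$2$. Forgetting $j$ gives a homomorphism to $\Gamma_1$, and forgetting $i$
gives one to $\Gamma_2$.

\begin{lemma}\label{grid}
\begin{enumerate}[(i)]
\item If $K\to\Gamma_1$ and $K\to\Gamma_2$, then every homomorphism
$\psi\colon G_n\to K$ is an isomorphism onto an induced subdigraph.
\item If the vertices of $G_n$ are split into two parts, each containing at
least a third of them, then at least $n/3$ arcs join the two parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coordinate $c$ increases along every arc of $\Gamma_1$. So a directed
path with three arcs in $\Gamma_1$ has the form $(p,1),(p,2),(p,3),(p,4)$.
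Hence a homomorphism $G_n\to\Gamma_1$ has the form
$(i,j,c)\mapsto(p(i,j),c)$, and the other arcs force $p(i,j)=i+p_0$ for some
constant $p_0$. Similarly, a homomorphism $G_n\to\Gamma_2$ is
$(i,j,c)\mapsto(j,c)$, up to a translation. Composing $\psi$ with the two
given homomorphisms, we see that $\psi$ is injective. We also see that if
$\psi(i,j,c)\to\psi(i',j',c')$, then $(i,c)\to(i',c')$ in $\Gamma_1$ and
$(j,c)\to(j',c')$ in $\Gamma_2$. This means that $(i,j,c)\to(i',j',c')$.

(ii) Fixing $j$, respectively $i$, we get a row, respectively a column, of
$G_n$. Rows and columns are connected. If every row meets both parts, we have
$n$ arcs as required. Otherwise some row lies within one part, so every column
meets that part. The other part meets at least $n/3$ columns, and each of
these contains an arc joining the two parts.
\end{proof}

\subsection*{Combining two sets of identities}
In the next theorem the symbols of $\Theta(\Gamma_1)$ and of
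$\Theta(\Gamma_2)$, including $b$, may be interpreted differently.

\begin{theorem}\label{pump}
If a structure $\mathbb C$ satisfies $\Theta(\Gamma_1)$ and satisfies
$\Theta(\Gamma_2)$, then it satisfies $\Sigma_{G_n^\sharp}$ for every
sufficiently large multiple $n$ of $3$.
\end{theorem}

\begin{proof}
By Remark \ref{facts}(a) and Theorem \ref{bop}, we may assume that $\mathbb C$
is one-sorted and has all singleton unary relations. Its polymorphisms are
then idempotent. By the identities $\mathrm W_n$, Theorem \ref{bw} applies;
let $\kappa$ be as there.

For $i=1,2$ let $b_i$ and $t_i$ be the interpretations of $b$ and $w_3$ in
$\Theta(\Gamma_i)$. They satisfy \eqref{mid}. Define
\[
\beta_i\colon C^2\to C^2,\qquad \beta_i(a,c)=(b_i(a,c),b_i(c,a)).
\]
Choose $m\ge1$ such that the map $(\beta_2\beta_1)^m$ is equal to its own
square. This map has the form $(a,c)\mapsto(e(a,c),e(c,a))$ for some binary
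polymorphism $e$.

Let $n$ be a multiple of $3$, let $G=G_n^\sharp$, and suppose that
$\Sigma_G$ fails in $\mathbb C$. We shall show that $n\le24|C|^{\kappa+1}$.

\smallskip
\emph{Step 1. An obstruction of small treewidth.}
Let $I$ be the set of places of $f_G$. Obtain $\mathbb I$ from the power
$\mathbb C^I$ by adding the following unary constraints, for all $a,c\in C$.
Each instance of $\tau_v$ with $x=a$ and $z=c$ is put into the relation
$\{e(a,c)\}$, and the tuple $(a,c,\dots,c)$ is put into $\{e(c,a)\}$. A
homomorphism $\mathbb I\to\mathbb C$ would satisfy $\Sigma_G$, with $e$ as
$b$. So there is none, and we get $\mathbb J\not\to\mathbb C$ of treewidth at
most $\kappa$, together with a homomorphism $\eta\colon\mathbb J\to\mathbb I$.

Call \emph{requirements} those unary constraints of $\mathbb J$ which $\eta$
sends to added constraints. For each requirement $\xi$ fix one way in which
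its image arises, with the corresponding pair $(a_\xi,c_\xi)$. Let $\Omega_v$
be the set of requirements arising from $\tau_v$, let $\Omega$ be the disjoint
union of the $\Omega_v$, and let $\Omega'$ be the set of the other
requirements.

A \emph{solution} is a map $s\colon J\to C$ which satisfies all the
constraints of $\mathbb J$, except possibly the requirements. We write
$s(\xi)$ for its value at the element constrained by $\xi$. Solutions are
closed under polymorphisms, applied pointwise. Let $\pi=(s,s')$ be a pair of
solutions and $T,T'\subseteq\Omega$. We say that $\pi$ \emph{realizes}
$(T,T')$ if some solution agrees with $s$ on $T$ and with $s'$ on
$T'\cup\Omega'$.

Composing $\eta$ with a projection of $C^I$ gives a solution. Let $\pi_0$ be
the pair given by the first and the last projection. Its values at $\xi$ are
$a_\xi$ and $c_\xi$. The other projections show that $\pi_0$ realizes
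\begin{equation}\label{real}
(\Omega\setminus\Omega_v,\varnothing)\ \text{ for each vertex $v$},\qquad
(\Omega_v,\Omega_{v'})\ \text{ for each arc $(v,v')$ of $G$}.
\end{equation}

\smallskip
\emph{Step 2. A stable pair.}
If a solution $r$ witnesses that $(s,s')$ realizes $(T,T')$, then, by
\eqref{mid}, the solution $t_i(s,r,s')$ witnesses that $\beta_i(s,s')$
realizes $(T,T')$. Hence $\pi=(\beta_2\beta_1)^m\pi_0$ realizes everything in
\eqref{real}. Its values at $\xi$ are $e(a_\xi,c_\xi)$ and $e(c_\xi,a_\xi)$.
Since $\mathbb J\not\to\mathbb C$, it does not realize $(\Omega,\varnothing)$.

Applying $\beta_1$ and $\beta_2$ alternately to $\pi$, we return to $\pi$
after $2m$ steps. Consequently all the pairs on this cycle realize the same
$(T,T')$. From now on ``realized'' refers to any of them.

\smallskip
\emph{Step 3. A copy of the grid.}
Choose $T\subseteq\Omega$ minimal such that $(T,\varnothing)$ is not realized.
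Let $K$ be the loopless digraph on $T$ with an arc $\xi\to\xi'$ whenever
$\xi\ne\xi'$ and $(\{\xi\},\{\xi'\})$ is realized. By \eqref{real}, $T$ meets
every $\Omega_v$, and choosing one element in each $T\cap\Omega_v$ gives an
injective homomorphism $G\to K$.

We claim that, for $i=1,2$, there is $\xi_i\in T$ with $K-\xi_i\to\Gamma_i$.
If not, then $\Sigma_K$ is part of $\Theta(\Gamma_i)$, so it is satisfied by
$b_i$ and some polymorphism $f_K$. Take a pair $(s,s')$ on the cycle whose
successor is $\beta_i(s,s')$. Apply $f_K$ to the following solutions. At the
first place put $s$, and at the last place $s'$. At a vertex $\xi$ put a
witness, relative to $(s,s')$, for $(T\setminus\{\xi\},\varnothing)$; this
exists by minimality. At an arc $(\xi,\xi')$ put a witness for
$(\{\xi\},\{\xi'\})$.

The values of these solutions at $\xi\in T$ form an instance of $\tau_\xi$
with $x=s(\xi)$ and $z=s'(\xi)$. Their values at $\xi\in\Omega'$ are
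$(s(\xi),s'(\xi),\dots,s'(\xi))$. So the result agrees with $b_i(s,s')$ on $T$
and with $b_i(s',s)$ on $\Omega'$. Thus $\beta_i(s,s')$ realizes
$(T,\varnothing)$, a contradiction. The claim is proved.

Of the three copies of $G_n$ in $G$, at least one has an image avoiding
$\xi_1$ and $\xi_2$. Applying Lemma \ref{grid}(i) to $K-\{\xi_1,\xi_2\}$, we
may regard $G_n$ as an induced subdigraph of $K$.

\smallskip
\emph{Step 4. Cutting the grid.}
Each vertex of $G_n$ is now a requirement, placed on some element of $J$. A
weighted graph of treewidth at most $\kappa$ has a $2/3$-balanced separation
of order at most $\kappa+1$ \cite[Lemma 7.20]{Cy}. That is, we can write
$J=J_1\cup J_2$ so that $|J_1\cap J_2|\le\kappa+1$, every constraint lies
within $J_1$ or within $J_2$, and each of $J_1\setminus J_2$ and
$J_2\setminus J_1$ carries at most two thirds of the vertices of $G_n$. By
distributing suitably the vertices placed on $J_1\cap J_2$, we split $G_n$ into
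parts $V_1$ and $V_2$, placed on $J_1$ and $J_2$ respectively, each containing
at least a third of the vertices. Here we use that $3$ divides $n$.

For every arc from $V_1$ to $V_2$ choose a witnessing solution, relative to
$\pi$. Classify these arcs according to the restriction of the witness to
$J_1\cap J_2$. Suppose that $\xi\to\xi'$ and $\zeta\to\zeta'$ are in the same
class. Using the first witness on $J_1$ and the second on $J_2$, we get a
solution which shows that $\xi\to\zeta'$ is an arc of $K$, hence of $G_n$. By
the bound on degrees, the arcs in one class have at most two tails and two
heads, so there are at most four of them. The same applies to the arcs from
$V_2$ to $V_1$. Altogether at most $8|C|^{\kappa+1}$ arcs join the two parts,
and Lemma \ref{grid}(ii) gives $n\le 24|C|^{\kappa+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolat}]
Let $\mathbb D_i=\mathbb D(\mathbb S(\Gamma_i))$ for $i=1,2$, and let
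$\mathbb E_n=\mathbb D(\mathbb T(G_n^\sharp))$. Since
$G_n^\sharp\to\Gamma_i$, Lemma \ref{define} and Theorem \ref{enc}(ii) show
that every $\mathbb E_n$ is an upper bound of $\mathbb D_1$ and $\mathbb D_2$.

Let $\mathbb C$ be any upper bound. By Theorems \ref{ops} and \ref{enc}(iii),
$\mathbb D_i$ satisfies $\Theta(\Gamma_i)$, hence so does $\mathbb C$. By
Theorem \ref{pump}, $\mathbb C$ satisfies $\Sigma_{G_n^\sharp}$ for some $n$.
But $\mathbb E_n$ does not, by Theorem \ref{enc}(i) and Lemma \ref{fail}. Thus
$\mathbb C\not\le\mathbb E_n$, and $\mathbb C$ is not the least upper bound.
\end{proof}

\section{Further remarks}\label{fur}

\begin{remark}
All the digraphs $\mathbb U(G)$, $\mathbb D_i$ and $\mathbb E_n$ are acyclic;
indeed, they map to directed paths. They also satisfy the identities
$\mathrm W_n$, so by \cite{BK} their constraint satisfaction problems are
solved by local consistency methods. Hence Theorems \ref{univ} and \ref{nolat}
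remain true within any class of finite digraphs containing those with these
two properties. In particular, the phenomena we have described already occur
among problems solvable in polynomial time.
\end{remark}

\begin{remark}
Theorem \ref{pump} does not assume that $\mathbb C$ is a digraph, but it does
need the signature to be finite. The set $\mathbf 3$ with the basic relations
and all the relations $R_{G_n^\sharp}$ is pp-definable in both
$\mathbb S(\Gamma_1)$ and $\mathbb S(\Gamma_2)$, and it satisfies none of the
conditions $\Sigma_{G_n^\sharp}$. Finiteness enters through Theorem \ref{bw}.
\end{remark}

The following questions are not decided by our arguments. Concerning the
first, recall that any two structures $\mathbb A$ and $\mathbb B$ have the
greatest lower bound $(\mathbb A,\mathbb B)$ among all structures.

\begin{problem}
(a) Do any two elements of $\mathfrak P$ have a greatest lower bound in
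$\mathfrak P$?

(b) Do Theorems \ref{univ} and \ref{nolat} hold for orientations of trees?

(c) Which structures are equivalent, under pp-constructability, to a digraph?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} L. Barto, \emph{Finitely related algebras in congruence
distributive varieties have near unanimity terms}, Canad. J. Math. \textbf{65}
(2013).

\bibitem{BKa} L. Barto, M. Kapytka, \emph{Multisorted Boolean clones determined
by binary relations up to minion homomorphisms}, arXiv:2407.16513.

\bibitem{BK} L. Barto, M. Kozik, \emph{Constraint satisfaction problems
solvable by local consistency methods}, J. ACM \textbf{61} (2014).

\bibitem{BOP} L. Barto, J. Opr\v sal, M. Pinsker, \emph{The wonderland of
reflections}, Israel J. Math. \textbf{223} (2018), 363--398.

\bibitem{BMOOPW} M. Bodirsky, A. Mottet, M. Ol\v s\'ak, J. Opr\v sal,
M. Pinsker, R. Willard, \emph{$\omega$-categorical structures avoiding height 1
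identities}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{BS} M. Bodirsky, F. Starke, \emph{Maximal digraphs with respect to
primitive positive constructability}, Combinatorica \textbf{42} (2022);
arXiv:2103.08625.

\bibitem{BSV} M. Bodirsky, F. Starke, A. Vucaj, \emph{Smooth digraphs modulo
primitive positive constructability and cyclic loop conditions}, Internat. J.
Algebra Comput. \textbf{31} (2021); arXiv:1906.05699.

\bibitem{BV} M. Bodirsky, A. Vucaj, \emph{Two-element structures modulo
primitive positive constructability}, Algebra Universalis \textbf{81} (2020).

\bibitem{BVZ} M. Bodirsky, A. Vucaj, D. Zhuk, \emph{The lattice of clones of
self-dual operations collapsed}, Internat. J. Algebra Comput. \textbf{33}
(2023).

\bibitem{BDJN} J. Bul\'\i n, D. Deli\'c, M. Jackson, T. Niven, \emph{A finer
reduction of constraint problems to digraphs}, Log. Methods Comput. Sci.
\textbf{11} (2015).

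\bibitem{Cy} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx,
M. Pilipczuk, M. Pilipczuk, S. Saurabh, \emph{Parameterized Algorithms},
Springer, 2015.

\bibitem{FV} T. Feder, M. Y. Vardi, \emph{The computational structure of
monotone monadic SNP and constraint satisfaction: a study through Datalog and
group theory}, SIAM J. Comput. \textbf{28} (1998), 57--104.

\bibitem{FKRV} S. Fioravanti, M. Kompatscher, B. Rossi, A. Vucaj,
\emph{Mal'cev clones over a three-element set up to minor-equivalence},
arXiv:2508.06918.

\bibitem{HN} J. Hubi\v cka, J. Ne\v set\v ril, \emph{Universal partial order
represented by means of oriented trees and other simple graphs}, European J.
Combin. \textbf{26} (2005).

\bibitem{L} P. Lipparini, \emph{Day's Theorem is sharp for $n$ even},
arXiv:1902.05995.

\bibitem{MM} M. Mar\'oti, R. McKenzie, \emph{Existence theorems for weakly
symmetric operations}, Algebra Universalis \textbf{59} (2008).

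\bibitem{MS} S. Meyer, F. Starke, \emph{Finite simple groups in the primitive
positive constructability poset}, arXiv:2409.06487.

\bibitem{O} R. Ol\v s\'ak, \emph{Products of Boolean clones up to minion
homomorphisms}, arXiv:2610.12484.

\bibitem{PT} A. Pultr, V. Trnkov\'a, \emph{Combinatorial, Algebraic and
Topological Representations of Groups, Semigroups and Categories},
North-Holland, 1980.

\end{thebibliography}

\end{document}
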